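\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\caln}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\title[The $p$-adic Riemann hypothesis for divisors]
{Blow-ups of $\Pp^3$ and counterexamples to the $p$-adic Riemann
hypothesis for zeta functions of divisors}
\author{Claude}
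\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta function of divisors of a projective variety over a finite
field counts its effective divisors by degree. When the monoid of
effective divisor classes is finitely generated, the {\em $p$-adic
Riemann hypothesis} of Wan and Haessig predicts that the zeros and poles
of this function generate a finite extension of $\Q_p$. They proved this
for class groups of rank one. We show that it is false in rank two, over
every finite field. The variety is the blow-up of $\Pp^3$ along a smooth
curve. Its zeta function is meromorphic on all of $\C_p$, but for
suitable projective embeddings the valuations of the zeros have
unbounded denominators. In other embeddings the same variety satisfies
the hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Generating functions which count subvarieties over a finite field depend
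sharply on the dimension of the objects counted. For points one obtains
the rational functions of the Weil conjectures. For cycles of positive
dimension the coefficients usually grow too fast for complex analysis to
apply, and D. Wan \cite{wan-cycles} proposed to study the series
$p$-adically. In this paper we deal with divisors, and with the
conjectured location of the zeros of their generating function.

Let $X\subset \Pp^N$ be a smooth, geometrically connected projective
variety over $k=\F_q$, where $q$ is a power of the prime $p$. Its
{\em zeta function of divisors} is
\begin{equation}
\label{eqn:zeta}
Z(X,T)=\prod_{P}\frac{1}{1-T^{\deg P}}
      =\sum_{L\in \Pic(X)}\frac{q^{h^0(L)}-1}{q-1}\ T^{\deg L},
\end{equation}
where $P$ runs over the prime divisors of $X$. For a curve this is the
usual zeta function. The plane already shows the features that are
expected in higher dimensions.

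\begin{example}
\label{exmp:plane}
One has
$$
(q-1)\,Z(\Pp^2,T)=\sum_{d\geq 0}q^{\binom{d+2}{2}}T^d-\frac{1}{1-T}.
$$
The series on the right is entire on $\C_p$. The exponents
$\binom{d+2}{2}$ are strictly convex in $d$, so almost all sides of the
Newton polygon of $(1-T)Z(\Pp^2,T)$ have length one. Hence almost all
zeros are simple and lie in $\Q_p$.
\end{example}

Assume that the monoid $A^+(X)$ of linear equivalence classes of
effective divisors is finitely generated. There are four conjectures
under this hypothesis, which we number as in Haessig \cite{hae}.
\begin{description}
\item[I] $Z(X,T)$ is meromorphic on $\C_p$.
\item[II] Its pole at $T=1$ has order equal to the rank of the divisor
class group.
\item[III] All but finitely many of its zeros and poles are simple.
\item[IV] ({\em $p$-adic Riemann hypothesis}) Its zeros and poles
generate a finite extension of $\Q_p$.
\end{description}
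The first three are due to Wan \cite{wan-cycles}, and the fourth to Wan
and Haessig \cite{wan-hae}; see also the survey \cite{wan-pure}.

Conjecture II was proved in \cite{wan-cycles}. All four conjectures hold
when the class group has rank one, and also for the quadric surface,
which has rank two; cf. \cite{wan-cycles} and \cite{wan-hae}. In higher
rank, Haessig \cite{hae} treats Conjecture I under a growth condition on
linear systems, and in that setting he shows that the {\em poles}
generate a finite extension. To our knowledge the question for the zeros
has remained open.

We answer it in the negative. For each finite field we construct in
Section \ref{sec:threefold} a smooth curve $C$ lying on a Kummer quartic
$S\subset\Pp^3$. From now on $X$ denotes the blow-up of $\Pp^3$ along
$C$. It is a smooth rational threefold of Picard number two. Its
effective monoid is generated by the hyperplane class $H$, the
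exceptional divisor $E$, and the strict transform of $S$. Given a
projective embedding of $X$, let $\alpha$ and $\beta$ be the degrees of
$H$ and of that strict transform. Then $0<\beta/\alpha<4$, and ratios
arbitrarily close to either bound occur.

The first result says that nothing goes wrong with the analytic
continuation.

\medskip
\noindent{\bf Theorem \ref{thm:mero}.}\ {\it
For every projective embedding of $X$, the function $Z(X,T)$ is
meromorphic on $\C_p$. It has finitely many poles, and the one at $T=1$
is double.}
\medskip

Conjecture IV is therefore a meaningful statement about $X$, and our main
result disproves it.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}\ {\it
If $\beta/\alpha$ is sufficiently close to $4$, then the valuations of
the zeros of $Z(X,T)$ have unbounded denominators. In particular, the
$p$-adic Riemann hypothesis fails.}
\medskip

This applies to the embedding of $X$ by the surfaces of any large degree
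through $C$. Note that the field generated by the zeros is infinitely
ramified, so that the weaker form of the hypothesis, asking only for
finite ramification, fails as well. By the rank one theorem quoted above,
the rank of the example is the least possible. At the other end of the
ample cone the behavior is different.

\medskip
\noindent{\bf Theorem \ref{thm:holds}.}\ {\it
If $\beta/\alpha$ is sufficiently close to $0$, then the zeros and poles
of $Z(X,T)$ generate a finite extension of $\Q_p$.}
\medskip

Thus the validity of the hypothesis depends on the embedding.

\begin{remark}
The nef cone of $X$ has an irrational boundary ray. Threefolds over
finite fields whose linear systems are governed by an irrational number
were found by Cutkosky and Srinivas \cite{cut-sri}. The device of blowing
up a curve on a quartic surface is due to Cutkosky \cite{cut}, and
Section \ref{sec:threefold} is a variant of his construction which is
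available over every finite field. Our contribution is the effect of
such a ray on the zeros.
\end{remark}

This effect can be described as follows. In the situation of Theorem
\ref{thm:main}, the terms of (\ref{eqn:zeta}) which matter for large
$|T|$ come from the lattice points next to the irrational ray. A point of
degree $d$, at a small distance $\delta$ from the ray, gives a
coefficient of valuation about $f(d)+c_1d^2\delta$, where $f$ is a cubic
polynomial. The second term is much larger than the curvature of $f$,
unless $\delta$ is very small. Hence only very good rational
approximations to the ray give vertices of the Newton polygon, and the
sides become long. We find three consecutive sides of the same length
$\ell$, and compare their slopes modulo $\ell$.

Several questions remain. We do not decide Conjecture III. Neither do we
know whether Conjecture IV holds for toric varieties or, more generally,
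for varieties with finitely generated Cox ring.

The paper is arranged as follows. Section \ref{sec:prelim} collects what
we need about Newton polygons. In Section \ref{sec:threefold} we
construct $X$ and compute all its linear systems, and in Section
\ref{sec:zeta} we sum the series (\ref{eqn:zeta}). Theorem
\ref{thm:main} is proved in Section \ref{sec:zeros}, and Theorem
\ref{thm:holds} in Section \ref{sec:holds}.

\section{Preliminaries}
\label{sec:prelim}

We normalize the valuation of $\C_p$ by $\ord q=1$. For an entire
function $g=\sum a_nT^n$ and a real number $s$, set
$$
\nu_s(g)=\min_n\ (\ord a_n-sn).
$$
This is a valuation, and so it extends to quotients of entire functions.
Recall that a side of the Newton polygon of $g$, with slope $s$ and
horizontal length $\ell$, accounts for exactly $\ell$ zeros of valuation
$-s$. If $g$ has coefficients in $\Q_p$, these zeros are the roots of a
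polynomial of degree $\ell$ over $\Q_p$; cf. Koblitz \cite[Ch.~IV]{kob}.

\begin{lemma}
\label{lem:two}
Let $\Phi=g/P$, where $g$ is entire and $P$ is a product of polynomials
$1-T^j$. Suppose that $s>0$, $d<d'$, and
$$
\nu_s(cT^d)=\nu_s(c'T^{d'})<\nu_s\bigl(\Phi-cT^d-c'T^{d'}\bigr)
$$
for some constants $c,c'$. Then $\Phi$ has a zero of valuation $-s$.
\end{lemma}

\begin{proof}
Let $n=\deg P$. Up to terms with larger $\nu_s$ one has $P=\pm T^n$, and
hence $g=\pm T^n(cT^d+c'T^{d'})$. So the Newton polygon of $g$ has a side
of slope $s$. The corresponding zeros of $g$ are not zeros of $P$, which
vanishes only at roots of unity.
\end{proof}

\begin{lemma}
\label{lem:bounded}
Let $g\neq 0$ be entire with coefficients in $\Q_p$. If the sides of its
Newton polygon have bounded length, then its zeros generate a finite
extension of $\Q_p$.
\end{lemma}

\begin{proof}
The zeros have bounded degree over $\Q_p$, and $\Q_p$ has finitely many
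extensions of each degree in $\C_p$.
\end{proof}

\section{The threefold and its linear systems}
\label{sec:threefold}

The construction uses the following published results.

\begin{facts}
\label{facts}
Let $k=\F_q$.
\begin{enumerate}
\item An isogeny class of simple ordinary abelian surfaces over $k$, with
Weil polynomial $x^4+a_1x^3+a_2x^2+a_1qx+q^2$, contains the Jacobian of a
curve of genus two if $a_1\neq0$ and $a_1^2-a_2\neq q$; cf. Howe, Nart
and Ritzenthaler \cite[Theorem 1.2]{hnr}.
\item Let $J$ be an ordinary Jacobian of dimension two over $k$, with
principal polarization $\vartheta$. Then $J/\{\pm1\}$ embeds in $\Pp^3_k$
as a quartic, and the hyperplane class pulls back to $2\vartheta$. The
singularities of the quartic are rational double points, and its minimal
resolution is a K3 surface. See Cassels and Flynn \cite[Ch.~3]{cas-fly}
for odd $p$, and Laszlo and Pauly \cite{las-pau} and Katsura \cite{kat}
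for $p=2$.
\item A nef and big line bundle $L$ on a K3 surface, in any
characteristic, has no higher cohomology, and $h^0(L)=2+L^2/2$; cf.
Huybrechts \cite[Ch.~2, Proposition 3.1]{huy}.
\item A projective surface over $k$ with finitely many singular points
has, in every large degree, a smooth hypersurface section avoiding those
points; cf. Poonen \cite[Theorem 1.2]{poo}.
\end{enumerate}
\end{facts}

\subsection{The Kummer surface}

Consider the polynomial $x^4+x^3+x^2+qx+q^2$; cf. Howe and Zhu
\cite{how-zhu}. If $\pi$ is a root, then $\varphi=\pi+q/\pi$ satisfies
$$
\varphi^2+\varphi+1-2q=0.
$$
The discriminant $8q-3$ is $5$ modulo $8$, so it is not a square. The two
real roots $\varphi_1,\varphi_2$ have absolute value less than
$2\sqrt q$. We number them so that
$$
\varphi_1^2-\varphi_2^2=\sqrt{8q-3},
\qquad\text{and we set}\qquad \mu=\varphi_1^{-2}.
$$
Then $\mu$ is irrational and $0<\mu<1$.

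Our quartic polynomial is thus an irreducible Weil polynomial whose
middle coefficient is prime to $p$. By Honda--Tate theory and Fact
\ref{facts}(1), it belongs to an ordinary Jacobian $J$ over $k$. We
regard $\varphi$ as the sum of the Frobenius and Verschiebung of $J$. It
is an isogeny fixed by the Rosati involution.

Let $S=J/\{\pm1\}\subset\Pp^3$, with hyperplane class $H_S$. The isogeny
$\varphi$ descends to a finite endomorphism of $S$. Let $D$ be the
pull-back of $H_S$ under this endomorphism; it is an ample Cartier class.
Identify $\mathrm{NS}(J)_\Q$ with the Rosati-symmetric endomorphisms, as
in Mumford \cite[\S\S 20--21]{mum}. Then $\vartheta$ and
$\varphi^*\vartheta$ correspond to $1$ and $\varphi^2$, and the class
corresponding to $z\in\Q(\varphi)$ has self-intersection $2\Nm(z)$. It
follows that
$$
(xH_S-yD)^2=4\,(x-y\varphi_1^2)(x-y\varphi_2^2).
$$
On an abelian surface the ample cone is a component of the cone of
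classes with positive square. Since $J\to S$ is finite, $H_S-yD$ is ample
for $0\leq y<\mu$, and $H_S-\mu D$ is nef with square zero.

By Fact \ref{facts}(4) there are an integer $m\geq10$ and a smooth curve
$C\in|mD|$, defined over $k$ and contained in the smooth locus of $S$.
Being an ample divisor, $C$ is geometrically connected. Put
$$
N=4H_S-mD \qquad\text{and}\qquad \lambda=\frac{\mu}{m-4\mu}.
$$
The number $\lambda$ is positive and irrational.

\begin{lemma}
\label{lem:surface}
Let $a$ and $b\geq0$ be integers.
\begin{enumerate}
\item If $b<\lambda a$, then $aH_S+bN$ is ample, has no higher
cohomology, and has non-zero sections.
\item If $b>\lambda a$, then $aH_S+bN$ has no non-zero sections.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $H_S+tN=(1+4t)H_S-tmD$. This class is ample for
$0\leq t<\lambda$, and for $t=\lambda$ it is a positive multiple of
$H_S-\mu D$. The first assertion now follows from Fact \ref{facts}(3),
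because the singularities of $S$ are rational.

The class $R_S=H_S+\lambda N$ is nef and $R_S^2=0$. Hence
$(aH_S+bN)\cdot R_S=(a-b/\lambda)\,H_S\cdot R_S$, which is negative when
$b>\lambda a$.
\end{proof}

We shall need good rational approximations to $\lambda$.

\begin{lemma}
\label{lem:pell}
There is a sequence of pairs $(u,v)$ of coprime positive integers with
$u\to\infty$ and $\lambda u-v>0$, such that $u(\lambda u-v)$ tends to a
limit $\tau_0$ with $0<\tau_0<1/10$.
\end{lemma}

\begin{proof}
The order $\Z[\varphi^2]$ has infinitely many units of norm one which are
congruent to $1$ modulo $m$. Choose such a unit $\xi$ whose image $\xi_1$
under $\varphi\mapsto\varphi_1$ lies in $(0,1)$, and write
$\xi^n=x-y\varphi^2$. Then $x$ and $y$ are coprime, $m$ divides $y$, and
$$
x-y\varphi_1^2=\xi_1^{\,n},\qquad x-y\varphi_2^2=\xi_1^{-n}.
$$
As $n\to\infty$ one finds
$$
y\sim\frac{\xi_1^{-n}}{\sqrt{8q-3}},\qquad x\sim\frac{y}{\mu},\qquad
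\mu x-y=\mu\,\xi_1^{\,n}.
$$
Take $v=y/m$ and $u=x-4v$. These integers are coprime, and
$$
u\sim \frac{m-4\mu}{m}\,x,\qquad \lambda u-v=\frac{\mu x-y}{m-4\mu}>0.
$$
Therefore $u(\lambda u-v)$ tends to $\tau_0=1/(m\sqrt{8q-3})$.
\end{proof}

\subsection{The blow-up}

Let $X$ be the blow-up of $\Pp^3$ along $C$, with exceptional divisor $E$
and hyperplane class $H$. Since $C$ is a Cartier divisor in the smooth
locus of $S$, the strict transform of $S$ is isomorphic to $S$, and we
denote it by the same letter. One has
$$
\Pic(X)=\Z H\oplus\Z S,\qquad S+E=4H,\qquad E|_S=C,\qquad S|_S=N.
$$
We write a class, integral or real, as $L=aH+bS$. For an integral class
we put $h(L)=h(a,b)=h^0(X,L)$. Finally, let
$$
R=H+\lambda S\qquad\text{and}\qquad
\caln=\{\,aH+bS \ |\ 0\leq b\leq\lambda a\,\}.
$$

\begin{proposition}
\label{prop:sections}
The following assertions hold on $X$.
\begin{enumerate}
\item For $j\geq0$ one has $h(aH+jE)=h^0(\Pp^3,\calo(a))$.
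\item If $0\leq b<\lambda a$, then $h(a,b)=\chi(X,aH+bS)$. If moreover
$b\geq1$, then $h(a,b)>h(a,b-1)$.
\item If $b\geq 1$ and $b>\lambda a$, then $h(a,b)=h(a,b-1)$.
\item The monoid $A^+(X)$ is generated by $H$, $E$ and $S$.
\item The classes in $\caln$ are nef, and those in its interior are
ample.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion holds because $E$ is exceptional. For the next two,
consider
$$
0\to\calo_X(aH+(b-1)S)\to\calo_X(aH+bS)\to\calo_S(aH_S+bN)\to0 .
$$
When $a\geq0$ the class $aH$ has no higher cohomology. Lemma
\ref{lem:surface}(1) and induction on $b$ show that the same is true of
$aH+bS$ for $0\leq b<\lambda a$, and this gives (2). Assertion (3)
follows from Lemma \ref{lem:surface}(2).

Let $aH+bS$ be effective. If $b\geq0$, then $a\geq0$ by (3) and (1). If
$b<0$, the class equals $(a+4b)H+|b|E$, and $a+4b\geq0$ by (1). This
proves (4).

A class in $\caln$ is nef on $S$. It is also non-negative on every curve
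not contained in $S$, since $H$ and $S$ are. Kleiman's criterion now
gives (5).
\end{proof}

\section{The zeta function of divisors}
\label{sec:zeta}

Fix a projective embedding of $X$, given by a very ample class $A$. The
degree of a class is the linear form $d(L)=A^2\cdot L$. Set
$$
\alpha=d(H),\quad \beta=d(S),\quad \gamma=d(E)=4\alpha-\beta,\quad
\Delta=d(R)=\alpha+\lambda\beta .
$$
The first three numbers are positive integers.

\begin{definition}
An integral class $L=aH+bS$ is {\bf admissible} if $1\leq b<\lambda a$.
We define
$$
\Psi(T)=\sum_{L\ \mathrm{admissible}}
        \bigl(q^{h(L)}-q^{h(L-S)}\bigr)\,T^{d(L)}
\qquad\text{and}\qquad
\Theta(T)=\sum_{a\geq0}q^{\binom{a+3}{3}}\,T^{\alpha a}.
$$
\end{definition}

By Proposition \ref{prop:sections}(2), the coefficient attached to an
admissible class $L$ has valuation exactly
\begin{equation}
\label{eqn:F}
F(L)=\chi(X,L-S).
\end{equation}
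By Riemann--Roch, $F$ is a polynomial of degree three whose cubic part is
$L^3/6$.

\begin{theorem}
\label{thm:mero}
For every projective embedding of $X$, the function $Z(X,T)$ is
meromorphic on $\C_p$. It has finitely many poles, and the one at $T=1$
is double. More precisely, $\Psi$ and $\Theta$ are entire and
\begin{equation}
\label{eqn:formula}
(q-1)(1-T^\beta)\,Z(X,T)=\Psi(T)+\frac{1-T^{4\alpha}}{1-T^\gamma}
\left(\Theta(T)-\frac{1}{1-T^\alpha}\right).
\end{equation}
\end{theorem}

\begin{proof}
Write $\Theta_0=\Theta-1/(1-T^\alpha)$, and split the sum
(\ref{eqn:zeta}) according to the sign of $b$. By Proposition
\ref{prop:sections}(3), the classes with $b\geq0$ contribute
$\Theta_0+\Psi$ to the left side of (\ref{eqn:formula}). The effective
classes with $b<0$ are the $aH+jE$ with $a\geq0$ and $j\geq1$. By
Proposition \ref{prop:sections}(1) they contribute
$(1-T^\beta)\,\Theta_0\,T^\gamma/(1-T^\gamma)$. Since
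$\beta+\gamma=4\alpha$, the two contributions add up to the right side.

An admissible class has $F(L)\geq\binom{a+3}{3}$ and $d(L)\leq\Delta a$.
So $\Psi$ is entire, and so is $\Theta$. Multiplying (\ref{eqn:formula})
by $1-T^\gamma$, one obtains an entire function whose value at $T=1$ is
$-4$.
\end{proof}

The large zeros depend on which edge of $\caln$ has the smaller volume
for a given degree. Let $I$ be the segment $\{L\in\caln\ |\ d(L)=1\}$,
whose end points are $H/\alpha$ and $R/\Delta$.

\begin{definition}
An end point of $I$ is {\bf dominant} if it is the only point of $I$
where $L^3$ is minimal, and the derivative of $L^3$ along $I$ does not
vanish there.
\end{definition}

At a dominant end point, the function $L^3$ exceeds its minimum by at
least a positive constant times the distance to that point.

\begin{lemma}
\label{lem:regimes}
\hfill
\begin{enumerate}
\item If $\beta/\alpha$ is close to $4$, then $R/\Delta$ is dominant and
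$(\beta H-\alpha S)^3\neq0$.
\item If $\beta/\alpha$ is close to $0$, then $H/\alpha$ is dominant.
\item Both cases occur for projective embeddings of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale $d$ so that $\alpha=1$. The segment $I$ is then defined for all
real $\beta\in[0,4]$, and the conditions in (1) and (2) are open in
$\beta$. So it suffices to check them for $\beta=4$ and $\beta=0$. The
vector $\beta H-S$ points along $I$ from $R/\Delta$ to $H$.

For $\beta=4$ this vector is $E$. For $L\in\caln$ with $b>0$ one has
$$
L^2\cdot E=b\,(2aH_S+bN)\cdot C>0,
$$
because $2aH_S+bN$ is ample. Hence $R/\Delta$ is dominant. Moreover
$E^3=-(4\deg C+2g(C)-2)\neq0$.

For $\beta=0$ the vector is $-S$, and $L^2\cdot S=(aH_S+bN)^2>0$ for
$0\leq b<\lambda a$. Hence $H$ is dominant.

Finally, take for $A$ a very ample multiple of $H+tS$, with $t$ rational
and $0<t<\lambda$. Then
$$
\frac{\beta}{\alpha}=\frac{(H_S+tN)^2}{1+t\,H_S\cdot(2H_S+tN)} ,
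$$
which tends to $4$ as $t\to0$ and to $0$ as $t\to\lambda$.
\end{proof}

\section{Zeros with unbounded denominators}
\label{sec:zeros}

Throughout this section the embedding is as in Lemma
\ref{lem:regimes}(1). This is the case for $A=nH-E$ with $n$ large.

\begin{theorem}
\label{thm:main}
If $\beta/\alpha$ is sufficiently close to $4$, then the valuations of
the zeros of $Z(X,T)$ have unbounded denominators. In particular, the
$p$-adic Riemann hypothesis fails.
\end{theorem}

The proof requires some notation and one estimate. We use the coordinates
$$
x=d(L)\qquad\text{and}\qquad \delta=\delta(L)=\lambda a-b
$$
on the plane of real classes. Thus $\delta$ vanishes on the ray through
$R$ and is positive on admissible classes. Write the polynomial
(\ref{eqn:F}) as
$$
F(x,\delta)=f(x)+\delta\,G(x,\delta),
$$
and let $cx^3$ and $c_1x^2\delta$ be the terms of $F$ in these two
monomials. Then $c=R^3/(6\Delta^3)$, and
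$R^3=1+3\int_0^\lambda(H_S+tN)^2\,dt$ is positive. Since $R/\Delta$ is
dominant,
\begin{equation}
\label{eqn:constants}
0<c<\frac{1}{6\alpha^3}\qquad\text{and}\qquad c_1>0,
\end{equation}
and there is a constant $c_0>0$ such that
\begin{equation}
\label{eqn:global}
G(x,\delta)\geq c_0x^2\qquad\text{on $\caln$, for all large $x$.}
\end{equation}
In addition,
\begin{equation}
\label{eqn:local}
G\sim c_1x^2\quad\text{and}\quad
\frac{\partial F}{\partial\delta}\sim c_1x^2
\qquad\text{when $x\to\infty$ and $\delta/x\to0$.}
\end{equation}

\subsection{Four classes in a row}

Let $(u,v)$ run through the sequence of Lemma \ref{lem:pell}. All
asymptotic notation below refers to this sequence. Put
$$
w=uH+vS,\qquad \ell=d(w),\qquad \eta=\delta(w)>0,\qquad
\tau=\frac{\ell\eta}{\Delta}.
$$
Since $\ell=\Delta u-\beta\eta$, one has $\ell\to\infty$ and
$\tau\to\tau_0$. We may assume that $\tau<1/10$.

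The linear form $\rho(L)=va-ub$ maps $\Pic(X)$ onto $\Z$ with kernel
$\Z w$. A direct computation gives
\begin{equation}
\label{eqn:rho}
\delta(L)=\frac{\Delta\,\rho(L)+\eta\,d(L)}{\ell}.
\end{equation}
For an integer $r$, the line $\rho=r$ crosses the line $\delta=0$ at
$x_0=-\Delta r/\eta$. These crossings are $\Delta/\eta=\ell/\tau=O(\ell)$
apart, so we can choose $r$ with
\begin{equation}
\label{eqn:x0}
x_0\sim\frac{c\,\ell^3}{c_1\Delta}.
\end{equation}
Along this line $\delta$ and $F$ are given by
$$
\delta_r(x)=\frac{\eta\,(x-x_0)}{\ell}\qquad\text{and}\qquad
g(x)=F\bigl(x,\delta_r(x)\bigr).
$$

Let $L_0$ be the integral class with $\rho(L_0)=r$ and
$x_0<d(L_0)\leq x_0+\ell$, and set
$$
L_j=L_0+jw,\qquad d_j=d(L_j).
$$
For large $\ell$ the classes $L_0,\dots,L_3$ are admissible, and their
degrees lie in $(x_0,x_0+4\ell]$. For $i=0,1,2$, let $y_i$ be the affine
function which agrees with $g$ at $d_i$ and $d_{i+1}$. Its slope is
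\begin{equation}
\label{eqn:slope}
s_i=\frac{F(L_{i+1})-F(L_i)}{\ell}.
\end{equation}

Since $\eta/\ell\to0$ and $\delta_r(x_0)=0$, the leading coefficient of
the cubic $g$ tends to $c$, and
$$
g(x_0)\sim cx_0^3,\qquad g'(x_0)\sim3cx_0^2,\qquad g''(x_0)\sim6cx_0.
$$
As $\ell=o(x_0)$, it follows that
\begin{equation}
\label{eqn:chord}
s_i\sim3cx_0^2,\qquad y_i(0)\sim-2cx_0^3 .
\end{equation}
Furthermore, the quotient of $g-y_i$ by $(x-d_i)(x-d_{i+1})$ is an affine
function. Its slope tends to $c$, and its value at $x_0$ is asymptotic to
$3cx_0$. Hence, uniformly for $x\geq0$,
\begin{equation}
\label{eqn:gap}
g(x)-y_i(x)=\bigl(c+o(1)\bigr)(x+2x_0)(x-d_i)(x-d_{i+1}).
\end{equation}

\begin{proposition}
\label{prop:chord}
Let $i\in\{0,1,2\}$ and let $\ell$ be large. Then $F(L)>y_i(d(L))$ for
every admissible class $L$ other than $L_i$ and $L_{i+1}$.
\end{proposition}

\begin{proof}
Put $x=d(L)$. By (\ref{eqn:global}), one has $F(L)>f(x)$ for all
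admissible $L$ outside a fixed finite set. We distinguish four ranges.

\smallskip
\noindent{\bf 1.}\quad $x\leq x_0/2$. Here $F(L)\geq f(x)-O(1)$, and
(\ref{eqn:chord}) gives
$$
f(x)-y_i(x)=c\,(x_0-x)^2(x+2x_0)+o(x_0^3)\geq
\bigl(c/2+o(1)\bigr)x_0^3 .
$$

\smallskip
\noindent{\bf 2.}\quad $x_0/2<x\leq x_0$. Here $\delta_r(x)\leq0$ and
$\delta_r(x)/x\to0$, so (\ref{eqn:local}) gives $g(x)\leq f(x)$. Since
$x<d_i$, formula (\ref{eqn:gap}) gives $y_i(x)\leq g(x)$. Hence
$y_i(x)\leq f(x)<F(L)$.

\smallskip
\noindent{\bf 3.}\quad $x_0<x<x_0+\Delta/\eta$. Here $x\sim x_0$ and
$0<\delta_r(x)<\Delta/\ell$. By (\ref{eqn:rho}),
$$
\delta(L)=\delta_r(x)+\bigl(\rho(L)-r\bigr)\Delta/\ell .
$$
As $\delta(L)>0$, one must have $\rho(L)\geq r$. If $\rho(L)=r$, then
$L=L_j$ for some $j\neq i,i+1$, and $F(L)=g(x)>y_i(x)$ by
(\ref{eqn:gap}).

Suppose that $\rho(L)>r$, so that
$\delta(L)\geq\delta_r(x)+\Delta/\ell$. We claim that
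\begin{equation}
\label{eqn:nextrow}
F(L)-g(x)\geq\bigl(c_1+o(1)\bigr)\frac{\Delta x_0^2}{\ell}
=\bigl(c+o(1)\bigr)x_0\ell^2,
\end{equation}
where the equality is (\ref{eqn:x0}). If $\delta(L)\leq1$, the claim
follows from (\ref{eqn:local}) and the mean value theorem. If
$\delta(L)>1$, then $F(L)-f(x)\geq c_0x^2$ by (\ref{eqn:global}), whereas
$g(x)-f(x)=O(x_0^2/\ell)$, and the claim follows again. On the other
hand, $(x-d_i)(x-d_{i+1})\geq-\ell^2/4$, so (\ref{eqn:gap}) gives
$$
y_i(x)-g(x)\leq\bigl(3c/4+o(1)\bigr)x_0\ell^2 .
$$
Together with (\ref{eqn:nextrow}) this shows that $F(L)>y_i(x)$.

\smallskip
\noindent{\bf 4.}\quad $x\geq x_0+\Delta/\eta$. Here
$x-x_0\geq\ell/\tau>10\ell$, and so
$$
(x-d_i)(x-d_{i+1})\geq(x-x_0-4\ell)^2\geq(x-x_0)^2/3 .
$$
Since $0<\delta_r(x)/x<\eta/\ell$, formulas (\ref{eqn:gap}) and
(\ref{eqn:local}) give, uniformly in this range,
\begin{align*}
g(x)-y_i(x)&\geq\bigl(c/3+o(1)\bigr)\,x\,(x-x_0)^2,\\
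g(x)-f(x)&=\bigl(c_1+o(1)\bigr)\,x^2\,(x-x_0)\,\eta/\ell .
\end{align*}
Now $x/(x-x_0)\leq1+x_0\eta/\Delta$. Using (\ref{eqn:x0}), one obtains
$$
\frac{g(x)-f(x)}{g(x)-y_i(x)}\leq
\Bigl(\frac{3c_1}{c}+o(1)\Bigr)\frac{\eta}{\ell}
\Bigl(1+\frac{x_0\eta}{\Delta}\Bigr)=3\tau^2+o(1)<1 .
$$
Therefore $y_i(x)<f(x)<F(L)$.
\end{proof}

\subsection{The three slopes}

We can now exhibit the zeros and compare their valuations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell$ be large, let $i\in\{0,1,2\}$, and put $s=s_i$. We apply Lemma
\ref{lem:two} to the right side of (\ref{eqn:formula}).

The term of $\Psi$ attached to $L$ has $\nu_s$ equal to $F(L)-s\,d(L)$.
This is $y_i(0)$ for $L=L_i$ and $L=L_{i+1}$. By Proposition
\ref{prop:chord} it is strictly larger for every other admissible $L$.
These values tend to infinity with $d(L)$, so the sum of all the other
terms also has $\nu_s>y_i(0)$.

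In the second summand of (\ref{eqn:formula}), the first factor has
$\nu_s=-\beta s=O(x_0^2)$. The fraction $1/(1-T^\alpha)$ has $\nu_s>0$.
Put $c_H=1/(6\alpha^3)$. Then, by (\ref{eqn:chord}),
$$
\nu_s(\Theta)\geq\min_{x\geq0}\ (c_Hx^3-sx)
=-\frac{2\,(s/3)^{3/2}}{\sqrt{c_H}}
\sim-2c\,\sqrt{c/c_H}\ x_0^3 .
$$
Since $c<c_H$ by (\ref{eqn:constants}), and $y_i(0)\sim-2cx_0^3$, the
second summand has $\nu_s>y_i(0)$ too. By Lemma \ref{lem:two}, $Z(X,T)$
has zeros of valuations $-s_0$, $-s_1$ and $-s_2$.

Suppose that there is an integer $M\geq1$ such that $M\ord z\in\Z$ for
all zeros $z$. The third difference of $F$ in the direction $w$ is the
intersection number $w^3$, because the cubic part of $F$ is $L^3/6$. So
(\ref{eqn:slope}) gives
$$
s_2-2s_1+s_0=\frac{F(L_3)-3F(L_2)+3F(L_1)-F(L_0)}{\ell}=\frac{w^3}{\ell},
$$
and therefore $\ell$ divides $Mw^3$. Let $w_0=\beta H-\alpha S$. Since
$\ell=\alpha u+\beta v$, one has
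$$
\beta w=u\,w_0+\ell S\qquad\text{and}\qquad \alpha w=-v\,w_0+\ell H .
$$
Taking cubes, we see that $\ell$ divides both $Mu^3w_0^3$ and
$Mv^3w_0^3$. As $u$ and $v$ are coprime, $\ell$ divides $Mw_0^3$. But
$Mw_0^3$ is a fixed non-zero integer by Lemma \ref{lem:regimes}(1), while
$\ell\to\infty$. This is a contradiction.

The valuations of the elements of a finite extension of $\Q_p$ have
bounded denominators, so no such extension contains all the zeros.
\end{proof}

\section{Embeddings for which the hypothesis holds}
\label{sec:holds}

We now take the embedding as in Lemma \ref{lem:regimes}(2). The rational
edge of $\caln$ then controls the Newton polygon.

\begin{theorem}
\label{thm:holds}
If $\beta/\alpha$ is sufficiently close to $0$, then the zeros and poles
of $Z(X,T)$ generate a finite extension of $\Q_p$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mero}, the function
$\Omega=(q-1)(1-T^\beta)(1-T^\gamma)Z(X,T)$ is entire, and the poles of
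$Z(X,T)$ are finitely many roots of unity. From (\ref{eqn:zeta}) one has
$\Omega=\sum_L\omega_LT^{d(L)}$, where
$$
\omega_L=q^{h(L)}-q^{h(L-S)}-q^{h(L-E)}+q^{h(L-4H)} .
$$
By Proposition \ref{prop:sections}(1) and (3), the four terms cancel in
pairs unless $L\in\caln$. In all cases $\ord\omega_L\geq h(L-4H)$.

Write $\chi(X,L-4H)=P(x,b)$ as a polynomial in $x=d(L)$ and $b$, and put
$e(x)=P(x,1)$. This is a cubic with leading coefficient $1/(6\alpha^3)$.
We claim that there is a constant $c_2>0$ such that, for $L\in\caln$ of
large degree $x$,
\begin{equation}
\label{eqn:claim}
\ord\omega_L=e(x)\ \text{ if } b=1,\qquad
\ord\omega_L\geq e(x)+c_2x^2\ \text{ if } b\neq1 .
\end{equation}

Let $b=1$. The four exponents are $h(a,1)$, $h(a,0)$, $h(a-4,2)$ and
$h(a-4,1)$. The last one equals $e(x)$, and it is strictly the smallest.
This follows from Proposition \ref{prop:sections}(2), and from the fact
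that $h(a-4,1)=h(aH-E)$ counts only the forms of degree $a$ which vanish
on $C$.

Let $b=0$. The second and fourth terms of $\omega_L$ cancel, so that
$\ord\omega_L\geq h(a-4,1)=e(x+\beta)$. This gives the required bound.

Let $2\leq b<\lambda(a-4)$, so that $h(L-4H)=P(x,b)$. Since $H/\alpha$ is
dominant, there are positive constants $c_3$ and $c_4$ with the following
properties. For large $x$ one has $P(x,b)-P(x,0)\geq c_3bx^2$ throughout
$\caln$. For bounded $b$ one has $P(x,b)-P(x,0)=c_4bx^2+O(x)$. The first
estimate gives the bound when $b\geq2c_4/c_3$, and the second gives it
for the remaining $b\geq2$.

Finally, let $\lambda(a-4)<b\leq\lambda a$. By Proposition
\ref{prop:sections}(2) and (3), one has
$h(L-4H)=R^3x^3/(6\Delta^3)+O(x^2)$. Here $R^3/\Delta^3>1/\alpha^3$, again
because $H/\alpha$ is dominant. This proves (\ref{eqn:claim}).

For large $x$ there is exactly one class with $b=1$ and degree $x$ if
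$x\equiv\beta\pmod\alpha$, and there is none otherwise. So the
coefficient of $T^x$ in $\Omega$ has valuation $e(x)$ in the first case,
and valuation at least $e(x)+c_2x^2$ in the second. The cubic $e$ is
strictly convex for large $x$, and its chords of length $\alpha$ exceed
it by only $O(x)$. Hence all but finitely many sides of the Newton
polygon of $\Omega$ have length $\alpha$, and Lemma \ref{lem:bounded}
applies.
\end{proof}

\end{document}
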